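\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\renewcommand{\phi}{\varphi}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\MM}{\mathrm M}
\newcommand{\CP}{\C P}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\bxi}{\bar\xi}
\newcommand{\blam}{\bar\lambda}
\newcommand{\bkap}{\bar\kappa}

\begin{document}
\title[The cohomology of $B_GU(1)$ from the Gysin sequence]
{The $\Z/p$ ordinary cohomology of $B_GU(1)$ from the Gysin sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $G=\Z/p$, Costenoble determined the ordinary cohomology of $B_GU(1)$ with
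Burnside ring coefficients, graded on representations of the fundamental
groupoid. It is free over the cohomology of a point, with an explicit basis
and an explicit presentation as an algebra. We give a short proof of both
statements, for all primes. A split Gysin sequence produces the basis one
element at a time, and the same recursion shows that the relations are
complete.
\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}

One classical way to compute the cohomology of $\CP^\infty$ starts from the
fact that the sphere bundle of the tautological line bundle is contractible.
The Gysin sequence then writes every class as a constant plus a multiple of
the Euler class, and induction on the degree finishes the job. Equivariantly,
this argument needs a theory in which the tautological bundle has a Thom
class. The $RO(G)$-graded theory does not provide one, but its extension by
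Costenoble and Waner \cite{CW}, graded on representations of the fundamental
groupoid, does.

Let $G=\Z/p$ and $B=B_GU(1)$. Lewis \cite{Le} found the $RO(G)$-graded
cohomology of $B$, and Costenoble \cite{Co} found the cohomology in the
extended grading. He proved that it is a free module over the cohomology of a
point, with a basis of ``admissible monomials,'' and he gave generators and
relations for it as an algebra. His proof of freeness uses isotropy
separation, infinite triangular matrices and a completion. His proof that the
relations are complete is a rewriting algorithm in several stages. The case
$p=2$ has been revisited since, as we discuss in \S\ref{sec:comparison}; for
odd $p$ we know of no other proof.

Our purpose is to show that the classical argument proves both of these
results, which are Theorems~\ref{thm:additive} and~\ref{thm:mult} below. The
fixed set of $B$ has $p$ components. For the $k$th component there is a twist
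of the tautological bundle, with Euler class $c_k$, whose sphere bundle
contracts equivariantly to a point of that component. The one new feature is
that restriction to such a point need not be onto. It is onto, throughout a
coset of $RO(G)$ in the grading, if we choose a component on which the fixed
dimension of the grading is largest. For that $k$, every class in the coset is
uniquely a multiple of one fixed monomial plus a multiple of $c_k$, and
repeating the step gives the basis. To prove the presentation we need only
check that the relations allow the same step. This is a calculation modulo
$c_k$, where the troublesome terms vanish.

Part~\ref{part:background} states what we take from the literature: formal
properties of the theory from \cite{CW}, and part of the additive structure of
the cohomology of a point, due to Stong and Lewis. Part~\ref{part:BU1}
contains the calculation. The generators, the admissible monomials and the
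relations are Costenoble's, and we largely keep his notation, but no result of
\cite{Co} is used.

The nonequivariant model for the argument can be found in \cite[\S14]{MS}.
Bases made of products of Euler classes along a flag are familiar from the
work of Cole, Greenlees and Kriz \cite{CGK} on complex oriented theories.
Choosing the order of the flag with an eye on fixed dimensions goes back to
\cite{Le}, and identifying classes by their underlying and fixed-point
restrictions is a method of both \cite{Le} and \cite{Co}.

\part{Equivariant ordinary cohomology}\label{part:background}

\section{Representations}

Let $p$ be any prime and let $t$ generate $G=\Z/p$. For $j\in\Z/p$, write
$\C_j$ for $\C$ with $t$ acting by $e^{2\pi\sqrt{-1}\,j/p}$, and $\MM_j$ for
its class in $RO(G)$. Thus $\MM_0=2$ and $\MM_{-j}=\MM_j$. Put
\[
 s(0)=0,\qquad s(j)=1\ \text{ for }1\le j\le p/2,\qquad
 s(j)=-1\ \text{ for }p/2<j<p.
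\]

An element $\delta\in RO(G)$ has a dimension $|\delta|$ and a fixed dimension
$\delta^G$. Let $RO_0(G)$ be the subgroup on which both vanish, and call
$\delta$ \emph{even} if both are even. The even elements form the free abelian
group on the $\MM_j$ with $0\le j\le p/2$. We orient these generators as
$\C_j$, so that every even element is nonequivariantly oriented.

Let $\nu$ be the homomorphism from the even elements to $(\Z/p)^\times$ with
$\nu(2)=1$ and $\nu(\MM_j)=j$ for $1\le j\le p/2$. Then
\begin{equation}\label{eq:nu}
 \nu(\MM_j)=s(j)\,j\qquad\text{for all }j\ne0.
\end{equation}
For an integer $a$, the notation $a\in\nu(\delta)$ means that $a$ lies in this
residue class.

\section{Cohomology with extended grading}\label{sec:theory}

All equivariant cohomology will be unreduced, with coefficients in the
Burnside ring Mackey functor. Given a $G$-space $B$, let $RO(\Pi B)$ be the
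group of virtual representations of its equivariant fundamental groupoid. For
$\alpha\in RO(\Pi B)$ and a pair $(X,Y)$ of $G$-spaces over $B$, Costenoble
and Waner define groups $H^\alpha(X,Y)$ with the following properties
\cite[Chapter~3]{CW}.

\begin{enumerate}
\item For each $\alpha$, the groups $H^{\alpha+n}$, $n\in\Z$, form an additive
cohomology theory on pairs over $B$ that inverts weak $G$-equivalences. Its
value on an orbit $x\colon G/K\to B$ is the $K$-equivariant cohomology of a
point in degree $\alpha(x)+n$.
\item There are natural cup products, graded commutative in the usual
equivariant sense, that extend those of the $RO(G)$-graded theory.
\item A $G$-vector bundle $\eta$ over $B$ has a dimension in $RO(\Pi B)$, also
written $\eta$, and a Thom class, which induces isomorphisms
$H^{\alpha-\eta}(B)\cong H^\alpha(D(\eta),S(\eta))$ for all $\alpha$
\cite[3.11.3]{CW}.
\end{enumerate}
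By (3), the Euler class $e(\eta)$ fits in an exact Gysin sequence
\begin{equation}\label{eq:gysin}
 \cdots\to H^{\alpha-1}(S(\eta))\to H^{\alpha-\eta}(B)
 \xrightarrow{e(\eta)}H^\alpha(B)\to H^\alpha(S(\eta))\to\cdots.
\end{equation}

These groups are the values at $G/G$ of Mackey functors, whose values at $G/e$
are nonequivariant integral cohomology groups. We work at $G/G$, and deal with
$G/e$ at the end of the proof of each of the two theorems.

\section{The cohomology of a point}

Let $\HH$ be the $RO(G)$-graded cohomology ring of a point, so that $\HH^0$ is
the Burnside ring. For even $\delta$ there are homomorphisms
\[
 \rho\colon\HH^\delta\to H^{|\delta|}(\pt;\Z)\subset\Z,\qquad
 \phi\colon\HH^\delta\to H^{\delta^G}(\pt;\Z)\subset\Z.
\]
The first forgets the action. The second takes geometric fixed points and then
the zeroth Postnikov section of the coefficient spectrum. Both are
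multiplicative, and on the class of a stable map of representation spheres
they give its degree and the degree of its fixed-point map. We call $\rho(x)$
and $\phi(x)$ the \emph{marks} of $x$. On $\HH^0$ they count the points and
the fixed points of a virtual $G$-set, so there they are congruent modulo $p$.

Let $e_j\in\HH^{\MM_j}$ be the Euler class of $\C_j$. When $p/2<j<p$, we place
it in this degree using the orientation-preserving stable isomorphism from
$\C_j$ to $\C_{p-j}$ given by conjugation together with a reflection in a
trivial summand. The marks of $e_j$ are then $(0,s(j))$.

\begin{theorem}[Stong and Lewis {\cite[\S2]{Le}}]\label{thm:point}
Let $\delta\in RO(G)$.
\begin{enumerate}
\item If $|\delta|<0$ and $\delta^G<0$, then $\HH^\delta=0$.
\item If $\delta$ is even, $|\delta|=0$ and $\delta^G<0$, then
$\rho\colon\HH^\delta\to\Z$ is an isomorphism.
\item If $\delta^G=0$, then $\HH^\delta$ is free abelian, of rank $2$ if
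$|\delta|=0$ and of rank $1$ otherwise.
\end{enumerate}
\end{theorem}

We restate the third part in terms of marks.

\begin{lemma}\label{lem:point}
Let $\delta$ be even with $\delta^G=0$. An element of $\HH^\delta$ is
determined by its marks, and there is an element $\kappa^\delta$ with marks
$(0,p)$. If $|\delta|=0$, the marks that occur are the pairs $(m,n)$ with
$m\equiv\nu(\delta)n\pmod p$.
\end{lemma}

\begin{proof}
Suppose that $|\delta|=0$. For $1\le j,l\le p/2$ and $d>0$ with $dj\equiv l$,
the power map $z\mapsto z^d$ from $S^{\C_j}$ to $S^{\C_l}$ has marks $(d,1)$.
Products of these give $\mu\in\HH^\delta$ with marks $(d,1)$ for some
$d\in\nu(\delta)$. The transfer of the nonequivariant generator has marks
$(p,0)$. These two pairs span the stated lattice, which has rank $2$, so
$(\rho,\phi)$ is injective. No other pairs occur, as we see by multiplying
into $\HH^0$ with the corresponding element $\mu$ of degree $-\delta$. In
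particular $\kappa^\delta$ exists.

If $|\delta|>0$, take $\kappa^\delta=e_1\kappa^{\delta-\MM_1}$ inductively. If
$|\delta|<0$, use the exact sequence
\[
 \HH^\delta\xrightarrow{e_1}\HH^{\delta+\MM_1}\to H^{\delta+\MM_1}(S(\C_1)).
\]
The circle $S(\C_1)$ has one free $0$-cell and one free $1$-cell, and
$|\delta+\MM_1|\le0$, so the last group injects into the cohomology of the
$0$-cell. Hence $\kappa^{\delta+\MM_1}$, on which $\rho$ vanishes, is
divisible by $e_1$, and the quotient serves as $\kappa^\delta$. In both cases
$\phi$ is nonzero on a group isomorphic to $\Z$, and so is injective.
\end{proof}

\begin{definition}
For $\delta\in RO_0(G)$ and $a\in\nu(\delta)^{-1}$, let
$\lambda^{\delta,a}\in\HH^\delta$ have marks $(1,a)$. For $\delta$ as in
Theorem~\ref{thm:point}(2), let $\xi^\delta\in\HH^\delta$ have $\rho=1$, and
put $\xi^0=1$. We abbreviate $\xi^{\MM_1-2}$ to $\xi$ and $\kappa^0$ to
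$\kappa$.
\end{definition}

The element $\kappa^{-m\MM_1}$ is the one written $e_1^{-m}\kappa$ in
\cite{Co}.

\part{The cohomology of $B_GU(1)$}\label{part:BU1}

\section{The space and its grading}

Let $B$ be the space of complex lines in $U=\bigoplus_{k=0}^{p-1}\C_k^\infty$.
Its fixed set has components $B_k=\CP(\C_k^\infty)$, and we choose a point
$o_k$ in each.

Since $B$ and all the $B_k$ are simply connected, a virtual representation of
$\Pi B$ consists of virtual $G$-representations $\alpha_k$ at the points
$o_k$, glued by nonequivariant identifications that commute with $t$ up to
homotopy. These exist when the $\alpha_k$ have the same dimension and $t$ has
the same determinant on each. Their choice does not affect the isomorphism
class, because each $\alpha_k$ has an orientation-reversing stable
automorphism. So
\[
 RO(\Pi B)=\{(\alpha_k)\in RO(G)^p : |\alpha_i|=|\alpha_k|\text{ and }
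 \alpha_i^G\equiv\alpha_k^G \ (\mathrm{mod}\ 2)\text{ for all }i,k\},
\]
with $RO(G)$ as the diagonal. We write $|\alpha|$ for the common dimension.
Call $\alpha$ \emph{even} if all $\alpha_k$ are even, and \emph{negative} if
$|\alpha|<0$ and all $\alpha_k^G<0$.

Let $RO_0(\Pi B)=RO_0(G)^p$. For $j\ne0$, let $\Omega_{i,j}$ have entry
$\MM_j-2$ in position $i$ and $0$ elsewhere, and let $RO_+(\Pi B)$ be the
monoid generated by the $\Omega_{i,j}$.

To fix signs, we glue even degrees by means of their orientations, and regard
a general $\alpha$ as the sum of $\alpha_0\in RO(G)$ and the even degree
$\alpha-\alpha_0$. Classes of even degree are central in $H^*(B)$, because
permuting complex summands introduces no sign. Restriction to $o_k$ is a map
of $\HH$-algebras
\[
 r_k\colon H^*(B)\to\HH,\qquad r_k(H^\alpha(B))\subset\HH^{\alpha_k}.
\]
Let $\omega$ be the tautological line bundle and $\sigma\in H^2(\CP^\infty;\Z)$
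its nonequivariant Euler class. The \emph{marks} of a class $x$ of even degree
$\alpha$ are $p+1$ integers: the coefficient $\rho(x)$ of $\sigma^{|\alpha|/2}$
in its underlying class (zero if $|\alpha|<0$), and the numbers
$\phi_k(x)=\phi(r_kx)$. They are multiplicative. If $|\alpha|\le0$, then
$\rho(x)=\rho(r_kx)$ for every $k$.

\section{Construction of the generators}

\begin{lemma}\label{lem:vanishing}
Let $(X,Y)$ be a relative $G$-CW complex over $B$ with all cells of dimension
at least $d$. If $|\alpha|<d$ and $\alpha_k^G<d$ for all $k$, then
$H^\alpha(X,Y)=0$. In particular, $H^\alpha(B)=0$ when $\alpha$ is negative.
\end{lemma}

\begin{proof}
A free $n$-cell contributes $H^{|\alpha|-n}(\pt;\Z)=0$. A fixed $n$-cell over
$B_k$ contributes $\HH^{\alpha_k-n}$, which is $0$ by
Theorem~\ref{thm:point}(1). So $H^\alpha$ vanishes on every relative skeleton.
The same holds for $H^{\alpha-1}$, so there is no $\lim^1$ term.
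\end{proof}

\begin{proposition}\label{prop:lift}
Let $\alpha$ be even, with $|\alpha|\le0$ and all $\alpha_k^G\le0$. Then the
maps $r_k$ identify $H^\alpha(B)$ with the group of tuples
$(x_k)\in\bigoplus_k\HH^{\alpha_k}$ for which $\rho(x_k)$ is independent of
$k$.
\end{proposition}

\begin{proof}
Let $T$ be the $G$-graph with fixed vertices $o_0,\dots,o_{p-1}$ and, for each
$k\ne0$, a free orbit of edges from $o_0$ to $o_k$. Choosing paths in $B$
gives a $G$-map $T\to B$. Both this map and $T^G\to B^G$ are bijective on
$\pi_0$ and onto on $\pi_1$. Hence, up to weak equivalence, $B$ is obtained
from $T$ by attaching cells of dimension at least $2$.
Lemma~\ref{lem:vanishing}, applied to $\alpha$ and $\alpha+1$, gives
$H^\alpha(B)\cong H^\alpha(T)$. The sequence of the pair $(T,T^G)$ is
\[
 0\to H^\alpha(T)\to\bigoplus_k\HH^{\alpha_k}\to
 \bigoplus_{k\ne0}H^{|\alpha|}(\pt;\Z),
\]
and the last map has components $\rho(x_k)-\rho(x_0)$.
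\end{proof}

\begin{definition}
The generators are the following classes.
\begin{enumerate}
\item For $\alpha\in RO_+(\Pi B)$, let $\bxi^\alpha\in H^\alpha(B)$ be the
class with $r_k\bxi^\alpha=\xi^{\alpha_k}$ for all $k$. Put
$\xi_{i,j}=\bxi^{\Omega_{i,j}}$.
\item For $\beta\in RO_0(\Pi B)$ and an integer vector $b$ with
$b_k\in\nu(\beta_k)^{-1}$, let $\blam^{\beta,b}\in H^\beta(B)$ be the class
with $r_k\blam^{\beta,b}=\lambda^{\beta_k,b_k}$ for all $k$.
\item Let $\omega_i=\omega\otimes\C_{-i}$. Its fiber at $o_k$ is $\C_{k-i}$,
so its dimension is $(\MM_{k-i})_k$. Let $c_i\in H^{\omega_i}(B)$ be its Euler
class.
\end{enumerate}
\end{definition}

The first two families exist and are unique by Proposition~\ref{prop:lift}. In
the third, we identify $\C_{k-i}$ with $\MM_{k-i}$ as we did in defining
$e_{k-i}$, and take the Thom class that is the standard generator over each
$o_k$. (By Proposition~\ref{prop:lift} with $\alpha=0$, any Thom class becomes
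this one after multiplication by a unit.) Thus $r_kc_i=e_{k-i}$. The class
$c_i$ is called $\chi^ic$ in \cite{Co}. Here are the marks we shall need.
\begin{equation}\label{eq:marks}
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccccc}
 & c_i & \bxi^\alpha & \blam^{\beta,b} & e_j & \kappa^\delta\\ \hline
 \rho & 1 & 1 & 1 & 0 & 0\\
 \phi_k & s(k-i) & 1\text{ if }\alpha_k=0,\text{ else }0 & b_k & s(j) & p
\end{array}
\end{equation}

\begin{lemma}\label{lem:gysin}
For every $\alpha$ and $k$ there is an exact sequence
\[
 H^{\alpha-1}(B)\xrightarrow{r_k}\HH^{\alpha_k-1}\to H^{\alpha-\omega_k}(B)
 \xrightarrow{c_k}H^\alpha(B)\xrightarrow{r_k}\HH^{\alpha_k}.
\]
\end{lemma}

\begin{proof}
A unit vector of $\omega_k$ determines the line it lies over, so $S(\omega_k)$
is the unit sphere of $U\otimes\C_{-k}$. This space and its fixed set are
infinite-dimensional spheres, hence contractible. The inclusion of a fixed
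point lying over $o_k$ is therefore a weak $G$-equivalence over $B$. Now apply
\eqref{eq:gysin}.
\end{proof}

\begin{corollary}\label{cor:marks}
Let $\alpha$ be even with all $\alpha_k^G\le0$. Suppose either that
$|\alpha|\le0$, or that $|\alpha|=2$ and all $\alpha_k^G=0$. Then a class in
$H^\alpha(B)$ is determined by its marks.
\end{corollary}

\begin{proof}
Let $x$ have all marks zero. In the first case every $r_kx$ vanishes, by
Theorem~\ref{thm:point} and Lemma~\ref{lem:point}, so $x=0$ by
Proposition~\ref{prop:lift}. In the second case $r_0x=0$ by
Lemma~\ref{lem:point}, so $x=c_0y$, where the degree of $y$ falls under the
first case. By \eqref{eq:marks}, $\rho(y)=0$ and $\phi_k(y)=0$ for $k\ne0$.
Also $\phi_0(y)=0$, because $(\alpha-\omega_0)_0^G=-2$. So $y=0$.
\end{proof}

\section{The additive structure}

Write $H^{\alpha+\bullet}(B)$ for the $\HH$-module formed by the degrees in
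$\alpha+RO(G)$. Say that $k$ is a \emph{top index} of $\alpha$ if
$\alpha_k^G\ge\alpha_i^G$ for all $i$. In that case there is exactly one
monomial of degree $\alpha-\alpha_k$ of the form
\begin{equation}\label{eq:z}
 z(\alpha,k)=\Big(\prod_i\xi_{i,1}^{w_i}\Big)\blam^{\beta,b},
 \qquad w_i\ge0,\quad 1\le b_i\le p-1.
\end{equation}
Indeed, the fixed dimensions force $w_i=(\alpha_k^G-\alpha_i^G)/2$, what
remains of the degree is an element $\beta\in RO_0(\Pi B)$, and $\beta$
determines $b$. We have $w_k=0$, $\beta_k=0$ and $b_k=1$, so
$r_kz(\alpha,k)=1$.

\begin{lemma}\label{lem:split}
If $k$ is a top index of $\alpha$, then the map
\[
 \HH\oplus H^{\alpha-\omega_k+\bullet}(B)\to H^{\alpha+\bullet}(B),\qquad
 (h,y)\mapsto h\,z(\alpha,k)+c_ky,
\]
is an isomorphism.
\end{lemma}

\begin{proof}
The map $h\mapsto h\,z(\alpha,k)$ is a section of
$r_k\colon H^{\alpha+\bullet}(B)\to\HH$. So the sequence of
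Lemma~\ref{lem:gysin} is split short exact in every degree of the coset.
\end{proof}

A \emph{descent} from $\alpha$ is a sequence $k(0),k(1),\dots$ in which $k(n)$
is a top index of $\alpha(n)=\alpha-\omega_{k(0)}-\dots-\omega_{k(n-1)}$. It
determines monomials
\begin{equation}\label{eq:xn}
 x_n=c_{k(0)}\cdots c_{k(n-1)}\,z(\alpha(n),k(n))\in H^{\alpha+\bullet}(B),
 \qquad n\ge0.
\end{equation}
Each step lowers the dimension by $2$, lowers one of the largest fixed
dimensions by $2$, and leaves the other fixed dimensions alone. Hence, for
each $\delta\in RO(G)$, the degree $\alpha(n)+\delta$ is negative when $n$ is
large.

Costenoble's basis will come from one particular way of breaking ties.

\begin{definition}\label{def:admissible}
Consider a monomial
\[
 \Big(\prod_i c_i^{m_i}\,(c_i\xi_{i,1})^{\epsilon_i}\,\xi_{i,1}^{n_i}\Big)
 \blam^{\beta,b},\qquad m_i,n_i\ge0,\quad\epsilon_i\in\{0,1\}.
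\]
Order the indices $0,\dots,p-1$ by decreasing $m_i-n_i$, with ties in their
natural order. The monomial is \emph{admissible} if
\begin{enumerate}
\item $n_i=0$ whenever $m_i+\epsilon_i>0$;
\item there is an index $k$ with $n_k=0$ such that $\epsilon_i=1$ exactly when
$i$ precedes $k$;
\item $\beta_k=0$ for this $k$, and $1\le b_i\le p-1$ for all $i$.
\end{enumerate}
\end{definition}

In \cite{Co}, condition (2) is phrased by asking that the indices with
$\epsilon_i=1$ form an initial segment and that $\epsilon_i=n_i=0$ for some
$i$. This is equivalent, because by (1) the indices with $n_i=0$ also form an
initial segment.

\begin{theorem}\label{thm:additive}
For every descent from $\alpha$, the monomials $x_n$ are a basis of
$H^{\alpha+\bullet}(B)$ over $\HH$. The admissible monomials are a basis of
$H^*(B)$ over $\HH$. Both statements also hold for cohomology with values in
Mackey functors.
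\end{theorem}

\begin{proof}
Applying Lemma~\ref{lem:split} $n$ times gives
\[
 H^{\alpha+\bullet}(B)=\HH x_0\oplus\dots\oplus\HH x_{n-1}\oplus
 c_{k(0)}\cdots c_{k(n-1)}H^{\alpha(n)+\bullet}(B),
\]
with each $\HH x_j$ free on $x_j$. In any one degree the last summand vanishes
for large $n$, by Lemma~\ref{lem:vanishing}. This proves the first statement.

For the second, represent a given coset by an $\alpha$ with $\alpha_i^G=2a_i$
and $\max a_i=0$. Order the indices by decreasing $a_i$, with ties in their
natural order. List the pairs $(N,k)$ with $N\in\Z$ and $a_k+N\ge0$, first by
increasing $N$ and then by this order on $k$. We claim that their second
entries form a descent. Given such a pair, put
\[
 m_i=\max(a_i+N,0),\qquad n_i=m_i-(a_i+N),
\]
and let $\epsilon_i$ be $1$ if $i$ precedes $k$ and $0$ otherwise. If $(N,k)$
is the $n$th pair, then $i$ has appeared $m_i+\epsilon_i$ times before it, so
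\[
 \alpha(n)_i^G=2(a_i-m_i-\epsilon_i)=-2(N+n_i+\epsilon_i).
\]
As $n_k=\epsilon_k=0$, the index $k$ is a top index, which proves the claim.
The exponents in \eqref{eq:z} are $w_i=n_i+\epsilon_i$, so $x_n$ is an
admissible monomial with exponents $m_i,\epsilon_i,n_i$.

Conversely, an admissible monomial has fixed dimensions $2(m_i-n_i)$. If it
lies in our coset, then $m_i-n_i=a_i+N$ for some $N$, and $a_k+N=m_k\ge0$ for
its distinguished index $k$. By (1) and (2), its exponents are those attached
above to $(N,k)$, and then the coset and (3) determine $\beta$ and $b$. So the
admissible monomials in the coset are exactly the $x_n$.

Finally, the underlying class of $x_n$ is $\sigma^n$, so the $x_n$ also form a
basis at level $G/e$.
\end{proof}

\section{The multiplicative structure}

The relations involve one more family of expressions in the generators. Let
$\Sigma=\MM_1+\dots+\MM_{p-1}$. The product $\prod_{i\ne k}c_i\xi_{i,i-k}$ has
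degree $\Sigma$: in position $k$ this is clear, and in position $l\ne k$ the
degree is $\sum_{i\ne k}\MM_{l-i}+\MM_{l-k}-2=\Sigma$.

\begin{definition}
For even $\gamma\in RO(\Pi B)$ with all $\gamma_i^G=0$, let
\[
 \bkap_k^\gamma=s(1)\cdots s(p-1)\,\kappa^{\gamma_k-\Sigma}
 \Big(\prod_{i\ne k}c_i\xi_{i,i-k}\Big)\blam^{\gamma-\gamma_k,b}
 \in H^\gamma(B),
\]
where $b$ is any allowed vector with $b_k=1$.
\end{definition}

Relations (R2) and (R3) below show that the choice of $b$ is immaterial. The
element written $e^\alpha\bkap_k^\beta$ in \cite{Co} is our
$\bkap_k^{\alpha+\beta}$, so the relation there saying that it depends only on
$\alpha+\beta$ is built into the notation. We need just two facts about
$\bkap_k^\gamma$. As written, it is divisible by $c_i$ for each $i\ne k$; and
by \eqref{eq:marks} it has $\phi_k=p$ and all other marks $0$.

Let $\mathbf 1_i$ be the $i$th standard basis vector of $\Z^p$, and let
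$\theta_i=\omega_i+\Omega_{i,1}$ be the degree of $c_i\xi_{i,1}$. The entry of
$\theta_i$ in position $k$ is $\MM_{k-i}$ if $k\ne i$ and $\MM_1$ if $k=i$.

\begin{theorem}\label{thm:mult}
As an algebra over $\HH$, the ring $H^*(B)$ is generated by the central
elements $c_i$, $\bxi^\alpha$ and $\blam^{\beta,b}$, subject only to the
following relations:
\begin{gather}
 \bxi^\alpha=\xi^\alpha,\quad \blam^{\beta,b}=\lambda^{\beta,b}
 \qquad\text{if $\alpha,\beta\in RO(G)$ and $b$ is constant;}\tag{R1}\\
 \bxi^\alpha\bxi^{\alpha'}=\bxi^{\alpha+\alpha'},\quad
 \blam^{\beta,b}\blam^{\beta',b'}=\blam^{\beta+\beta',bb'},
 \qquad\text{where }(bb')_k=b_kb'_k;\tag{R2}\\
 \bxi^\alpha\blam^{\beta,b}=\bxi^{\alpha'}\blam^{\beta',b'}
 \qquad\text{if $\alpha+\beta=\alpha'+\beta'$ and $b_k=b'_k$ when
 $\alpha_k=0$;}\tag{R3}\\
 \blam^{\beta,b+p\mathbf 1_i}-\blam^{\beta,b}=\bkap_i^\beta;\tag{R4}\\
 c_i\xi_{i,1}=c_j\xi_{j,1}\blam^{\theta_i-\theta_j,a}
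 -e_{i-j}\blam^{\theta_i-\MM_{i-j},b}\qquad\text{for }i\ne j.\tag{R5}
\end{gather}
In \textup{(R5)}, $a$ is any allowed vector and
$b_k=s(i-j)\big(s(k-j)a_k-s(k-i)\big)$ for all $k$. These relations imply the
following ones, in which $m\ge0$ and $|\gamma|\le0$:
\begin{gather}
 \kappa^{-m\MM_1}\xi_{i,1}\blam^{\beta,b}
 =\kappa^{-m\MM_1}\xi_{i,1}\blam^{\beta,b'}
 \qquad\text{if $b_k=b'_k$ for $k\ne i$;}\tag{R6}\\
 \kappa^{-m\MM_1}\blam^{\beta,b}=\sum_kb_k\bkap_k^{\beta-m\MM_1};\tag{R7}\\
 \blam^{\beta,b}\bkap_i^\gamma=b_i\bkap_i^{\beta+\gamma};\tag{R8}\\
 \bxi^\alpha\bkap_i^\gamma=0\qquad\text{if }\alpha_i\ne0;\tag{R9}\\
 c_i\xi_{i,1}\bkap_k^\gamma=s(k-i)\bkap_k^{\gamma+\theta_i}
 \qquad\text{if }k\ne i.\tag{R10}
\end{gather}
The same presentation is valid for cohomology with values in Mackey functors.
\end{theorem}

The defining relations in \cite{Co} are (R1)--(R8), so the theorem also shows
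that three of those families can be omitted. Our formula for $b$ in (R5)
includes the two cases listed separately there: it gives $b_i=a_i$, and it
gives $b_j=1$ for odd $p$ and $b_j=-1$ for $p=2$.

\begin{proof}
\textbf{The relations are true in $H^*(B)$.}
We first check that $b$ in (R5) is an allowed vector. Fix $k$ and put
$\nu_i=\nu((\theta_i)_k)$. By \eqref{eq:nu}, $s(k-i)\nu_i\equiv k-i\pmod p$,
and this holds also when $k=i$. Since $a_k\equiv\nu_j/\nu_i$,
\[
 \nu_ib_k\equiv s(i-j)\big((k-j)-(k-i)\big)\equiv\nu(\MM_{i-j}),
\]
as required. Each of (R1)--(R10) lies in a degree covered by
Corollary~\ref{cor:marks}, so it suffices to compare marks. For (R5), both
sides have $\rho=1$, and the equation for $\phi_k$ is
\[
 s(k-i)=s(k-j)a_k-s(i-j)b_k,
\]
which is the definition of $b_k$. For the other relations the comparison is
immediate from \eqref{eq:marks} and the marks of $\bkap$.

\textbf{The presented algebra.}
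Let $R$ be the $\HH$-algebra defined by the generators and (R1)--(R5). We
shall prove two statements about it.
\begin{enumerate}
\item[(a)] $R^\alpha=0$ if $\alpha$ is negative.
\item[(b)] If $k$ is a top index of $\alpha$, then
$R^{\alpha+\bullet}=\HH\,z(\alpha,k)+c_kR^{\alpha-\omega_k+\bullet}$.
\end{enumerate}
Granting these, iterate (b) along a descent, as in the proof of
Theorem~\ref{thm:additive}. By (a), the $x_n$ span $R^{\alpha+\bullet}$. Their
images are a basis of $H^{\alpha+\bullet}(B)$, so $R\to H^*(B)$ is an
isomorphism. In particular, (R6)--(R10) follow from (R1)--(R5).

By (R3), each $\bxi^\alpha$ is a product of elements $\xi_{i,1}$ and one
$\blam$. So $R$ is spanned over $\HH$ by the monomials
\[
 x=\Big(\prod_ic_i^{u_i}\xi_{i,1}^{v_i}\Big)\blam^{\beta,b}.
\]
Such a monomial has nonnegative dimension, and its fixed dimension in position
$i$ is $2(u_i-v_i)$. Note also that $\prod_i\xi_{i,1}=\xi$, by (R1) and (R2).

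\textbf{Proof of (a).}
Suppose that $h\in\HH^\delta$ and that $hx$ has negative degree $\alpha$.
Choose $k$ with $v_k$ least, so that $\xi^{v_k}$ divides $x$. The element
$h\xi^{v_k}$ of $\HH$ has dimension $|\delta|\le|\alpha|<0$ and fixed
dimension $\delta^G-2v_k\le\alpha_k^G<0$. It vanishes by
Theorem~\ref{thm:point}(1), so $hx=0$.

\textbf{Proof of (b).}
Let $x$ have degree in $\alpha+RO(G)$, and work modulo $c_k$. We may assume
that $u_k=0$. Since $k$ is a top index, $u_i-v_i\le-v_k$ for all $i$, so the
integers $w_i=v_i-u_i-v_k$ are nonnegative, with $w_k=0$. Thus
\[
 x=\xi^{v_k}\Big(\prod_{i\ne k}(c_i\xi_{i,1})^{u_i}\Big)
 \Big(\prod_i\xi_{i,1}^{w_i}\Big)\blam^{\beta,b}.
\]
By (R5) with $j=k$, each factor $c_i\xi_{i,1}$ is congruent to $-e_{i-k}$
times a $\blam$. So $x$ is congruent to an $\HH$-multiple of
$(\prod_i\xi_{i,1}^{w_i})\blam^{\beta',b'}$ for some $\beta'$ and $b'$.

For $i\ne k$, the element $\bkap_i^{\beta'}$ is divisible by $c_k$. So (R4)
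says that, modulo $c_k$, the class $\blam^{\beta',b'}$ depends only on
$\beta'$ and the single entry $b'_k$. With (R1) and (R2), this gives
\[
 \blam^{\beta',b'}\equiv\lambda^{\beta'_k,b'_k}\,\blam^{\beta'-\beta'_k,b''},
\]
where $b''$ is the allowed vector with $1\le b''_i\le p-1$, for which
$b''_k=1$. Hence $x$ is congruent to an $\HH$-multiple of
$(\prod_i\xi_{i,1}^{w_i})\blam^{\beta'-\beta'_k,b''}$. The degree of this
monomial lies in $\alpha+RO(G)$ and vanishes in position $k$, so it is
$\alpha-\alpha_k$. By \eqref{eq:z}, the monomial is $z(\alpha,k)$.

\textbf{Mackey functors.}
The Mackey functor algebra with the same presentation is generated, as a
module over the cohomology of a point, by the monomials at level $G/G$. We
have shown that the relations express each of these in terms of admissible
monomials, which map to a basis at both levels by
Theorem~\ref{thm:additive}.
\end{proof}

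For $p=2$ the same proof gives the shorter presentation also found in
\cite{Co}.

\begin{corollary}
If $p=2$, then $H^*(B)$ is the $\HH$-algebra on central generators $c_0$,
$c_1$, $\xi_{0,1}$ and $\xi_{1,1}$ with the relations
\[
 \xi_{0,1}\xi_{1,1}=\xi\qquad\text{and}\qquad
 c_1\xi_{1,1}=(1-\kappa)c_0\xi_{0,1}+e_1.
\]
\end{corollary}

\begin{proof}
The two sides of each relation have the same marks. Since $RO_0(\Pi B)=0$, the
factor $\blam$ in \eqref{eq:z} is $1$. Since $(1-\kappa)^2=1$, the second
relation makes $c_i\xi_{i,1}$ congruent to an element of $\HH$ modulo
$c_{1-i}$, for both values of $i$. So (a) and (b) hold for this algebra, by
the arguments above with the factors $\blam$ left out.
\end{proof}

\section{Comparison with earlier proofs}\label{sec:comparison}

The proof in \cite{Co} first computes the cohomology of $EG_+$, of $\tilde EG$
and of $B^G$, and then that of $B_+\wedge EG_+$ and $B_+\wedge\tilde EG$. The
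admissible monomials are compared with bases for the last two by means of
infinite triangular matrices, one of which is inverted only after completion.
Lemma~\ref{lem:split} replaces all of this, and it accounts for the shape of
the admissible monomials.

For the relations, the difficulty in \cite{Co} is that (R4) introduces the
elements $\bkap_i^\beta$, which contain further Euler classes and so obstruct
an induction on the length of a monomial. They are removed there by solving a
further triangular system of equations. In our argument the extra Euler
classes help, since they make these elements vanish modulo $c_k$, and
termination comes from the grading, through statement (a).

The later work known to us concerns $p=2$. Costenoble's revised treatment
\cite{Co2} keeps isotropy separation and brings in Bergman's diamond lemma for
the algebra. Costenoble, Hudson and Tilson \cite{CHT} compute the cohomology
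of finite projective spaces, using the infinite case as input, and they
recognize a basis by testing it on the underlying space and on the fixed set.
Their bases are given a recursive description in \cite{CHT2}, which is a
precedent for \eqref{eq:xn}. Beaudry, Lewis, May, Pauli and Tatum \cite{BLMPT}
also put the Thom isomorphism first. They use it to reduce the calculation for
$B_{C_2}O(1)$ to the $RO(C_2)$-graded cohomology of stunted projective spaces,
and by the same method they recover the cohomology of $B_{C_2}U(1)$ with
constant $\mathbb F_2$ coefficients.

\begin{thebibliography}{9}

\bibitem{BLMPT}
A.~Beaudry, C.~Lewis, C.~May, S.~Pauli, and E.~Tatum,
\emph{Parametrized $\underline{\mathbb F}_2$-cohomology of $B_{C_2}O(1)$},
arXiv:2607.27398.

\bibitem{CGK}
M.~Cole, J.~P.~C. Greenlees, and I.~Kriz,
\emph{Equivariant formal group laws},
Proc. London Math. Soc. \textbf{81} (2000), 355--386.

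\bibitem{Co}
S.~R. Costenoble,
\emph{The $\Z/p$ ordinary cohomology of $B_GU(1)$}, arXiv:1708.06009.

\bibitem{Co2}
S.~R. Costenoble,
\emph{The $RO(\Pi B)$-graded $C_2$-equivariant ordinary cohomology of
$B_{C_2}U(1)$}, arXiv:1312.0926, version of August 2023.

\bibitem{CHT}
S.~R. Costenoble, T.~Hudson, and S.~Tilson,
\emph{The $C_2$-equivariant cohomology of complex projective spaces},
arXiv:1811.07355.

\bibitem{CHT2}
S.~R. Costenoble, T.~Hudson, and S.~Tilson,
\emph{An algebraic $C_2$-equivariant B\'ezout's theorem}, arXiv:2211.05382.

\bibitem{CW}
S.~R. Costenoble and S.~Waner,
\emph{Equivariant ordinary homology and cohomology},
Lecture Notes in Math., vol.~2178, Springer, 2016.

\bibitem{Le}
L.~G. Lewis, Jr.,
\emph{The $RO(G)$-graded equivariant ordinary cohomology of complex projective
spaces with linear $\Z/p$ actions},
Algebraic topology and transformation groups (G\"ottingen, 1987),
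Lecture Notes in Math., vol.~1361, Springer, 1988, pp.~53--122.

\bibitem{MS}
J.~W. Milnor and J.~D. Stasheff,
\emph{Characteristic classes},
Ann. of Math. Studies, vol.~76, Princeton University Press, 1974.

\end{thebibliography}
\end{document}
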